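\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vsigma}{\boldsymbol{\sigma}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\pf}{\mathbf{p}_{\mathrm{f}}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
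\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short proof of enhanced binding]{A short proof of enhanced binding
in the non- and semi-relativistic Pauli-Fierz models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of K\"onenberg and Matte that the
quantized radiation field strictly increases binding energies and lowers
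coupling constant thresholds in the non- and semi-relativistic Pauli-Fierz
models, whatever the size of the charge and of the ultra-violet cut-off.
The main step is the uncertainty relation between the vector potential and
the electric field. Higher order estimates, rotation invariance, and the
Birman-Schwinger principle are not used, and several assumptions of the
theorem can be dropped.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec-intro}

\noindent
A charged particle has to drag its own radiation field along, and this adds
to its inertia. One therefore expects a given potential well to hold the
particle more tightly once the field is switched on. A well which just fails
to trap the bare particle should even become binding.

To formulate these expectations we start with the electron alone. Its kinetic
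energy in the non-relativistic (NR) and semi-relativistic (SR) models is given
by the functions
\[
T_\nr(t):=t^2/2\,,\qquad T_\sr(t):=\sqrt{t^2+1}-1\,,\qquad t\in\RR\,.
\]
Throughout the paper $T$ stands for either of them, and the choice is not
displayed in the objects built from $T$. For $V\in L^1_\loc(\RR^3,\RR)$, we set
\[
\fh_V[f]:=\int T(|\p|)\,|\hat f(\p)|^2\,d^3\p+\int V\,|f|^2\,d^3\x\,,
\qquad f\in C_0^\infty(\RR^3)\,,
\]
and let $e(V)$ be the infimum of $\fh_V[f]$ over normalized $f$. If the form
$\fh_V$ is semi-bounded and closable, then $h(V)$ denotes the self-adjoint
operator associated with its closure, so that $e(V)=\inf\sigma(h(V))$.

\begin{definition}\label{def-CCT}
Let $0\le V_+\in L^1_\loc(\RR^3)$ and $0\le V_-\in L^{3/2}(\RR^3)$. In the SR
case let also $V_-\in L^3(\RR^3)$. The family $V_\lambda:=V_+-\lambda V_-$ has
its {\em coupling constant threshold} at $1$, if $e(V_1)=0$ and
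$e(V_\lambda)<0$, for all $\lambda>1$.
\end{definition}

\noindent
Minimal coupling to the radiation field leads to the Pauli-Fierz Hamiltonian
\[
T\big(\vsigma\cdot(-i\nabla_\x+\AAA)\big)+V+\Hf\,,
\]
whose ingredients are described in Section~\ref{sec-results}. Let $\EE(V)$ be
its ground state energy. The {\em increase of binding energy} is the strict
inequality $\EE(0)-\EE(V)>|e(V)|$, for potentials with a negative ground state
eigenvalue $e(V)$. By {\em enhanced binding} we mean that, in the situation of
Definition~\ref{def-CCT}, $\EE(V_\lambda)<\EE(0)$ holds for some $\lambda<1$.
Inequalities of this kind are the input for existence theorems on ground states
such as the one in \cite{GLL}.

The non-strict bound $\EE(V)\le\EE(0)+e(V)$ is due to Griesemer, Lieb, and Loss
\cite{GLL} in the NR case and to Hiroshima and Sasaki \cite{HiSa} in the SR
case; see also \cite{KMS} and the abstract version in \cite{GeSa}. Enhanced
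binding was first obtained in the dipole approximation at large charge
\cite{HiSp}. For the full NR model at small charge the two effects are studied,
for instance, in \cite{BLV,Ha,HVV}. Chen, Vougalter, and Vugalter \cite{CVV}
derived both from the existence of a ground state of the translation invariant
system at total momentum zero. Finally, K\"onenberg and Matte
\cite[Theorem~2.5]{KM} established both effects in both models, for every
non-zero charge and every cut-off. We know of no other proof in this
generality. Theirs combines an infra-red splitting of the field with the higher
order estimates of \cite{Ma}, which bound powers of $\Hf$ by powers of the
interacting Hamiltonian. It further requires rotation covariance in the NR case,
domain and resolvent estimates for the square root in the SR case, and a
Birman-Schwinger analysis of zero-resonances.

The purpose of this note is to prove their theorem without any of these tools.
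The idea is most easily explained by pretending that all infima are attained.
At fixed total momentum the Hamiltonian with $V=0$ has the form $T(w)+\Hf$,
where $w$ is the Pauli operator. Let $\phi$ be its ground state at the optimal
momentum, and let $f$ be a ground state or a zero-resonance of the electron.
If the field did not improve binding, then $f\otimes\phi$ would minimize the
total energy. This forces $w\phi=0$, by the Euler-Lagrange equation in the NR
case and by the strict concavity of the square root in the SR case. Then $\phi$
is an eigenvector of $\Hf$ as well, whence $[\Hf,w]\,\phi=0$. But this
commutator is the electric field contracted with $\vsigma$, and the uncertainty
relation shows that it has no kernel.

The last part of this argument has a quantitative version, Lemma~\ref{le-UR},
in which only {\em negative} powers of $\Hf+1$ act on $\phi$. It therefore
applies to any approximate minimizer, and no regularity theory is needed. This
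lemma is the main new ingredient. The second simplification is that ground
states and zero-resonances are treated simultaneously, by means of minimizing
sequences of test functions.

The remaining ideas have the following origins. Product trial states go back to
\cite{GLL}, and their variation by a second product vector to \cite{CVV}. From
\cite{KM} we take the strategy of bounding the kinetic energy of approximate
minimizers from below, together with the observation that they would otherwise
be approximate eigenvectors of $\Hf$. Our Lemma~\ref{le-concave} is a variant of
\cite[Lemma~5.1]{KM}, which sharpens inequalities of \cite{HiSa,KMS}. The
minimizing sequences at a threshold are the null sequences of criticality
theory; see \cite{PT}. A different use of the commutator between velocity and
field, for bounds on the effective mass in the spinless NR model, can be found in
\cite{Fu}.

Section~\ref{sec-results} contains the definitions and the precise statements.
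The estimates common to both models are derived in Section~\ref{sec-tech}, and
the proof is completed in Section~\ref{sec-NR} for the NR model and in
Section~\ref{sec-SR} for the SR model. A short appendix provides the minimizing
sequences for the electron.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models and main results}\label{sec-results}

\subsection{Definition of the models}

\subsubsection{Bosonic Fock space}
Let $\cA\subset\RR^3$ be open and non-empty, and let $\sF$ be the bosonic Fock
space over $L^2(\cA\times\ZZ_2)$. We write $\sC\subset\CC^2\otimes\sF$ for the
dense subspace of vectors having finitely many non-zero $n$-photon components,
each of compact support. A model is specified by the following data.

\begin{hypothesis}\label{hyp-G}
The functions $\omega:\cA\to\RR$, $\vmu:\cA\to\RR^3$, and
$\G:\cA\times\ZZ_2\to\RR^3$ are measurable. With constants $d\ge1$ and $g>0$,
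they obey $0<\omega(\kk)\le d(|\kk|+1)$ and $|\vmu|\le d\,\omega$ almost
everywhere, and
\[
\|\G\|\ge g\,,\qquad\int\omega^\ell\,|\G|^2\le d^2,\quad\ell=-1,0,\dots,8\,.
\]
\end{hypothesis}

\begin{example}
The physical model has $\cA=\RR^3$, $\omega(\kk)=|\kk|$, $\vmu(\kk)=\kk$, and
$\G(\kk,\lambda)=(2\pi)^{-3/2}\,\mathfrak{e}\,|\kk|^{-1/2}\,
1_{|\kk|<\Lambda}\,\boldsymbol{\varepsilon}(\kk,\lambda)$, with real transversal
polarization vectors $\boldsymbol{\varepsilon}$. Every charge
$\mathfrak{e}\ne0$ and every cut-off $\Lambda>0$ are admissible.
\hfill$\Diamond$
\end{example}

\noindent
The energy and momentum of the field are $\Hf:=d\Gamma(\omega)$ and
$\pf:=d\Gamma(\vmu)$. They act by multiplication with functions which are
bounded on the support of any given vector in $\sC$. Concerning the field
operators $\vp(F):=2^{-1/2}(a^\dagger(F)+a(F))$ we need the textbook relations
\begin{gather}
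[\vp(F),\vp(F')]=i\,\Im\sps{F}{F'}\,,\qquad
i[\Hf,\vp(F)]=\vp(i\omega F)\,,\label{CCR}\\
\|\vp(F)\chi\|\le\sqrt2\,\big(\|F\|+\|\omega^{-1/2}F\|\big)\,
\|(\Hf+1)^{1/2}\chi\|\,.\label{field-bound}
\end{gather}
Scalar products and sesquilinear forms are anti-linear in the first entry.

\subsubsection{Fiber Hamiltonians}
With the Pauli matrices $\vsigma=(\sigma_1,\sigma_2,\sigma_3)$ and
$\p\in\RR^3$, put
\[
\vv(\p):=\p-\pf+\vp(\G)\,,\qquad w(\p):=\vsigma\cdot\vv(\p)\,.
\]
The operator $w(\p)$ is essentially self-adjoint on $\sC$, by Nelson's
commutator theorem \cite[Theorem~X.37]{RS} with comparison operator $\Hf+1$, and
we identify it with its closure. On $\sC$ we define $H(\p):=T(w(\p))+\Hf$, and
we set
\[
\Sigma:=\inf\big\{\sps{\phi}{H(\p)\phi}\,:\,\p\in\RR^3,\ \phi\in\sC,\
\|\phi\|=1\big\}\ge0\,.
\]

\subsubsection{Total Hamiltonians}
In $L^2(\RR^3,\CC^2\otimes\sF)$ we consider
\[
\WW:=\vsigma\cdot(-i\nabla_\x+\AAA)\,,\qquad
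\AAA(\x):=\vp(e^{-i\vmu\cdot\x}\G)\,,
\]
on the algebraic tensor product $\sD:=C_0^\infty(\RR^3)\otimes\sC$. Its closure,
again called $\WW$, is self-adjoint by Nelson's theorem with comparison operator
$-\Delta_\x+\Hf+1$. For $V\in L^1_\loc(\RR^3,\RR)$, the total energy is
\[
\fH_V[\Psi]:=\|T(\WW)^{1/2}\Psi\|^2+\|\Hf^{1/2}\Psi\|^2
+\int V(\x)\,\|\Psi(\x)\|^2\,d^3\x\,,
\]
and $\EE(V)$ is its infimum over normalized $\Psi\in\sD$. The Hamiltonians of
\cite{KM} have $\sD$ as a form core by definition, so $\EE(V)$ is the bottom of
their spectrum. We shall only prove upper bounds on $\EE(V)$ and never use that
it is finite.

\subsubsection{Fiber decompositions}
For $\q\in\RR^3$, and with a hat denoting the Fourier transform in $\x$, let
\[
\fH_{V,\q}[\Phi]:=\int\sps{\hat\Phi(\p)}{H(\q+\p)\hat\Phi(\p)}\,d^3\p
+\int V(\x)\,\|\Phi(\x)\|^2\,d^3\x\,.
\]

\begin{lemma}\label{le-fiber}
We have $\Sigma\le\EE(0)$ and $\fH_{V,\q}[\Phi]\ge\EE(V)\,\|\Phi\|^2$, for all
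$\Phi\in\sD$.
\end{lemma}

\begin{proof}
Let $U_\q:=e^{i(\q-\pf)\cdot\x}$ and let $\mathcal{F}$ be the Fourier transform.
Because $\AAA(\x)=e^{-i\pf\cdot\x}\vp(\G)e^{i\pf\cdot\x}$, the self-adjoint
operator $U_\q\mathcal{F}^*\int^\oplus w(\q+\p)\,d^3\p\;\mathcal{F}U_\q^*$ agrees
with $\WW$ on the core $\sD$ and thus equals $\WW$. Functions of a direct
integral are computed fiberwise \cite[Theorem~XIII.85]{RS}, and $U_\q$ commutes
with $\Hf$ and $V$. Hence $\fH_V[U_\q\Phi]=\fH_{V,\q}[\Phi]$ whenever $\Phi$ or
$U_\q\Phi$ lies in $\sD$.

If $U_{\mathbf0}\Phi\in\sD$, then $\hat\Phi(\p)$ is a finite sum of vectors
$\hat f(\p-\pf)\chi\in\sC$, which gives the first claim. If $\Phi\in\sD$,
expand the exponential in $U_\q\Phi$ into its power series. The partial sums
$\Psi_m$ belong to $\sD$ and have a common compact support in $\x$. Moreover,
$\nabla_\x\Psi_m$ and $(\Hf+1)\Psi_m$ converge uniformly in $\x$. By
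\eqref{field-bound} and $T(t)\le t^2/2$ we get
$\fH_V[\Psi_m]\to\fH_V[U_\q\Phi]$, which gives the second claim.
\end{proof}

\subsection{Main results}

\begin{theorem}[{\bf Increased and enhanced binding}]\label{thm-main}
Assume Hypothesis~\ref{hyp-G}. The following holds in both the NR and the SR
model.

\smallskip\noindent
(a) Let $V\in L^1_\loc(\RR^3,\RR)$ be such that $h(V)$ is defined and has $e(V)$
as an eigenvalue; this is the case if
$e(V)<0=\inf\sigma_{\mathrm{ess}}(h(V))$. Then there is $c>0$, depending only on
$d$, $g$, and $V$, such that
\[
\EE(0)-\EE(V)\ge-e(V)+c\,.
\]
(b) Let $V_\lambda=V_+-\lambda V_-$ have its coupling constant threshold at $1$.
Then there are $c,\delta>0$, depending only on $d$, $g$, and $V_\pm$, such that
\[
\EE(0)-\EE(V_\lambda)\ge c\,,\qquad\lambda\ge1-\delta\,.
\]
\end{theorem}

\noindent
This contains \cite[Theorem~2.5]{KM}, including the uniformity of the constants.
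(In the arXiv version, Part~(a) is printed with the opposite sign of $e(V)$. The
inequality above is the intended one and implies the printed one.) In the NR
case, \cite{KM} assumes in addition that $\omega=|\kk|$, $\vmu=\kk$, that $\G$ is
transversal with a radial profile, and, in (b), that
$V_+\in L^{3/2}+L^\infty$. Furthermore, moments up to $\ell=13$ are required
there, and the constants also depend on an infra-red modulus of $\G$.

The two parts of the theorem use the potential only through the following
property.

\begin{hypothesis}\label{hyp-null}
The potentials $W_n\in L^1_\loc(\RR^3,\RR)$, $n\in\NN$, satisfy $W_n\le W_1$ and
$\fh_{W_n}\ge0$. There are real-valued $f_n,u_1,u_2,u_3\in C_0^\infty(\RR^3)$
such that, as $n\to\infty$,
\[
\fh_{W_n}[f_n]\to0\,,\qquad
\sps{u_j}{\partial_kf_n}\to\delta_{jk}\,,\quad j,k=1,2,3\,.
\]
\end{hypothesis}

\begin{theorem}[{\bf Binding criterion}]\label{thm-crit}
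Assume Hypothesis~\ref{hyp-null}, fix $d$ and $g$, and set
$\ve_n:=n^{-1}(1+\|f_n\|^2)^{-1}$. Then there is some $n$ such that
\begin{equation}\label{crit}
\EE(W_n)\le\EE(0)-\ve_n\,,
\end{equation}
for all models fulfilling Hypothesis~\ref{hyp-G} with these $d$ and $g$.
\end{theorem}

\noindent
Theorem~\ref{thm-crit} is proved in Sections~\ref{sec-tech}--\ref{sec-SR}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{le-null}, Hypothesis~\ref{hyp-null} holds with $W_n:=V-e(V)$ in
(a) and with $W_n:=V_{1-1/n}$ in (b). Take $n$ from Theorem~\ref{thm-crit} and
put $c:=\ve_n$ and $\delta:=1/n$. It remains to note that
$\EE(V-e(V))=\EE(V)-e(V)$ and that $\EE(V_\lambda)$ is non-increasing in
$\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main technical estimates}\label{sec-tech}

\noindent
We assume Hypothesis~\ref{hyp-G}. Unless stated otherwise, $C$ and $c$ are
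positive constants which depend only on $d$ and $g$ and may change from line to
line. On $\CC^2\otimes\sF$ we use the norms
\[
\|\chi\|_k:=\|(\Hf+1)^k\chi\|\,,\qquad k\in\ZZ\,.
\]
Since $(\Hf+1)\sC=\sC$, the norm $\|\xi\|_{-1}$ is the supremum of
$|\sps{\chi}{\xi}|$ over all $\chi\in\sC$ with $\|\chi\|_1=1$.

Let $\Pi_j:=\vp(i\omega G_j)$; up to a sign these are the components of the
electric field. For $-4\le k\le3$, we have
\begin{equation}\label{shift}
\|v_j(\p)\chi\|_k\le C(1+|\p|)\,\|\chi\|_{k+1}\,,\qquad
\|\Pi_j\chi\|_k\le C\,\|\chi\|_{k+1}\,,
\end{equation}
for all $\chi\in\dom(\Hf)$ with $\|\chi\|_{k+1}<\infty$. Indeed, $\pf$ commutes
with $\Hf$ and $|\pf|\le d\,\Hf$. For $k\ge0$, \eqref{CCR} gives
\[
(\Hf+1)^k\vp(F)=\sum_{m=0}^k\binom km(-i)^m\,\vp(i^m\omega^mF)\,(\Hf+1)^{k-m}
\quad\text{on }\sC\,,
\]
and we apply \eqref{field-bound}, with $F=G_j$ or $F=i\omega G_j$. The case
$k<0$ follows by taking adjoints. From \eqref{shift} and $T(t)\le t^2/2$ we
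obtain
\begin{equation}\label{H-upper}
\sps{\chi}{H(\p)\chi}\le C(1+|\p|)^2\,\|\chi\|_1^2\,,\qquad\chi\in\sC\,.
\end{equation}
Choosing $\p=\mathbf0$ and $\chi$ in the vacuum sector we see that
$\Sigma\le C$.

The next lemma says that no vector is close to both the kernel of $w(\q)$ and an
eigenspace of $\Hf$.

\begin{lemma}\label{le-UR}
Let $L>0$. There is a constant $C$, depending only on $d$, $g$, and $L$, such
that, for all $|\q|\le L$, $E\in[0,L]$, and $\phi\in\sC$,
\[
\|\phi\|_{-1}\le C\,\big(\|w(\q)\phi\|_{-2}+\|(\Hf-E)\phi\|_{-2}\big)\,.
\]
\end{lemma}

\begin{proof}
Write $w:=w(\q)$, let $s$ be the sum in the bracket, and set
$\psi:=1_{[0,E+1]}(\Hf)\,\phi\in\sC$, so that $\|\psi\|_4\le C\|\psi\|$. Since
$t+1\le(E+2)(t-E)$, for $t\ge E+1$, we have
\begin{equation}\label{tail}
\|\phi-\psi\|_{-1}\le Cs\,.
\end{equation}
Thus $\|w\psi\|_{-2}\le Cs$ by \eqref{shift}, and clearly
$\|(\Hf-E)\psi\|_{-2}\le s$. According to \eqref{CCR} the operator
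$B:=\sum_j\sigma_j\Pi_j$ satisfies
\[
B\psi=i(\Hf-E)\,w\psi-iw\,(\Hf-E)\psi\,.
\]
Hence $\|B\psi\|_{-3}\le Cs$, and \eqref{shift} yields
\begin{equation}\label{B-upper}
\|B\psi\|^2\le\|B\psi\|_{-3}\,\|B\psi\|_3\le Cs\,\|\psi\|\,.
\end{equation}
As $\G$ is real, the $\Pi_j$ commute with each other, so that
$\|B\psi\|^2=\sum_j\|\Pi_j\psi\|^2$. Therefore \eqref{CCR} and
\eqref{field-bound} give the uncertainty relation
\[
\|\omega^{1/2}\G\|^2\,\|\psi\|^2
=2\sum_{j=1}^3\Im\sps{\vp(G_j)\psi}{\Pi_j\psi}\le C\,\|\psi\|\,\|B\psi\|\,.
\]
Here $\|\omega^{1/2}\G\|\ge\|\G\|^2/\|\omega^{-1/2}\G\|\ge g^2/d$. So
$\|\psi\|\le C\|B\psi\|$, and \eqref{B-upper} implies $\|\psi\|\le Cs$. Together
with \eqref{tail} this proves the lemma.
\end{proof}

\noindent
We now apply the lemma to approximate minimizers. Put
$\theta(t):=t/\sqrt{t^2+1}$.

\begin{proposition}\label{prop-motion}
There are $\ve_*\in(0,1]$ and $c,C>0$, depending only on $d$ and $g$, with the
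following property. If $\q\in\RR^3$ and a normalized $\phi\in\sC$ satisfy
$\sps{\phi}{H(\q)\phi}\le\Sigma+\ve_*$, then $|\q|\le C$ and
\begin{align}
\|w(\q)\phi\|_{-1}&\ge c\quad\text{in the NR case,}\label{motion-NR}\\
\|\theta(w(\q))\phi\|&\ge c\quad\text{in the SR case.}\label{motion-SR}
\end{align}
\end{proposition}

\begin{proof}
Write $w:=w(\q)$, and let $\ve_*\le1$ be arbitrary for the moment. Since
$|t|\le T(t)+1$, both $\sps{\phi}{|w|\phi}$ and $\sps{\phi}{\Hf\phi}$ are at most
$C$. By Jensen's inequality,
\begin{equation}\label{Jensen}
\|\phi\|_{-1}\ge\sps{\phi}{(\Hf+1)\phi}^{-1}\ge c\,.
\end{equation}
For $\chi\in\sC$, we have
$|\sps{\chi}{w\phi}|^2\le\sps{\chi}{|w|\chi}\sps{\phi}{|w|\phi}
\le C(1+|\q|)\|\chi\|_1^2$ by \eqref{shift}. Consequently,
\[
c\,|\q|\le\|\vsigma\cdot\q\,\phi\|_{-1}
\le\|w\phi\|_{-1}+\|w(\mathbf0)\phi\|_{-1}\le C(1+|\q|)^{1/2},
\]
which shows that $|\q|\le C$. The Cauchy-Schwarz inequality for the non-negative
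form $H(\q)-\Sigma$ and \eqref{H-upper} now give
\begin{equation}\label{EL}
\|(H(\q)-\Sigma)\phi\|_{-1}\le C\ve_*^{1/2}.
\end{equation}
Let $s$ denote the left hand side of \eqref{motion-NR} or \eqref{motion-SR},
respectively. Then
\begin{equation}\label{kin-small}
\|w\phi\|_{-2}+\|T(w)\phi\|_{-2}\le Cs\,.
\end{equation}
In the NR case this follows from \eqref{shift}, applied to $w\phi$. In the SR
case $T(t)\le|t|$, so that $|\sps{\chi}{w\phi}|$ and $|\sps{\chi}{T(w)\phi}|$ are
both bounded by $\|(w^2+1)^{1/2}\chi\|\,s\le C\|\chi\|_1\,s$.

Finally, we use Lemma~\ref{le-UR} with $E=\Sigma$ and write
$\Hf-\Sigma=(H(\q)-\Sigma)-T(w)$. By \eqref{Jensen}--\eqref{kin-small} the result
is $1\le C(s+\ve_*^{1/2})$. It suffices to choose $\ve_*$ so small that
$C\ve_*^{1/2}\le1/2$.
\end{proof}

\noindent
The proof of Theorem~\ref{thm-crit} begins in the same way for both models. Let
$n\ge1/\ve_*$ and suppose that \eqref{crit} fails for this $n$ and some model.
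Choose $\q\in\RR^3$ and a normalized $\phi\in\sC$ with
$\sps{\phi}{H(\q)\phi}\le\Sigma+\ve_n$, so that Proposition~\ref{prop-motion}
applies. By Lemma~\ref{le-fiber},
\begin{equation}\label{Q-pos}
Q[\Phi]:=\fH_{W_n,\q}[\Phi]-(\Sigma-\ve_n)\,\|\Phi\|^2\ge0\,,\qquad\Phi\in\sD\,.
\end{equation}
The operator $D:=H(\q)-\Sigma+\ve_n$ is non-negative on $\sC$, and by the choice
of $\ve_n$,
\begin{equation}\label{eta}
\fh_{W_n}[f_n]+\|f_n\|^2\,\sps{\phi}{D\phi}\le\eta_n:=\fh_{W_n}[f_n]+2/n\,.
\end{equation}
In the next two sections we deduce that
\begin{equation}\label{goal}
\eta_n\ge c\,,\qquad\text{provided that }n\ge n_0\,.
\end{equation}
From now on $n_0$, $c$, and $C$ may depend on $d$, $g$, and the data in
Hypothesis~\ref{hyp-null}, but not on $n$ or on the model. Since $\eta_n\to0$,
\eqref{goal} shows that \eqref{crit} can fail for only finitely many $n$, which
proves Theorem~\ref{thm-crit}.

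%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The non-relativistic case}\label{sec-NR}

\noindent
The Euler-Lagrange equation mentioned in the introduction is replaced by the
Cauchy-Schwarz inequality for $Q$.

\begin{proof}[Proof of \eqref{goal}: the NR case]
On $\sC$ we have $H(\q+\p)=H(\q)+\p\cdot\vv(\q)+\p^2/2$. For
$u,f\in C_0^\infty(\RR^3)$ and $\chi,\xi\in\sC$, it follows that
\begin{equation}\label{Q-split}
Q(u\otimes\chi,f\otimes\xi)=Q_0(u\otimes\chi,f\otimes\xi)
-i\sum_{k=1}^3\sps{u}{\partial_kf}\,\sps{\chi}{v_k(\q)\xi}\,,
\end{equation}
where the form $Q_0$ on $\sD$ is given by
\[
Q_0(u\otimes\chi,f\otimes\xi):=\fh_{W_n}(u,f)\,\sps{\chi}{\xi}
+\sps{u}{f}\,\sps{\chi}{D\xi}\,.
\]
It is non-negative because $\fh_{W_n}$ and $D$ are. If $u$ is real-valued, then
$\sps{u}{\partial_ku}=0$ and thus $Q[u\otimes\chi]=Q_0[u\otimes\chi]$. Moreover,
\[
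Q_0[f_n\otimes\phi]\le\eta_n\,,\qquad Q_0[u_j\otimes\chi]\le C\,\|\chi\|_1^2\,.
\]
The first bound is \eqref{eta}, and the second follows from $W_n\le W_1$,
\eqref{H-upper}, and $|\q|\le C$. We insert $u_j\otimes\chi$ and $f_n\otimes\phi$
into \eqref{Q-split}, apply the Cauchy-Schwarz inequality to both $Q$ and $Q_0$,
and take the supremum over $\|\chi\|_1=1$. This gives
\[
\Big\|\sum_{k=1}^3\sps{u_j}{\partial_kf_n}\,v_k(\q)\phi\Big\|_{-1}
\le C\eta_n^{1/2},\qquad j=1,2,3\,.
\]
The matrix $(\sps{u_j}{\partial_kf_n})_{jk}$ tends to the identity, so it has an
inverse of norm at most $2$, for $n\ge n_0$. For such $n$, \eqref{motion-NR}
yields
\[
c\le\|w(\q)\phi\|_{-1}\le\sum_{k=1}^3\|v_k(\q)\phi\|_{-1}\le C\eta_n^{1/2}.
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The semi-relativistic case}\label{sec-SR}

\noindent
Here the product vector $f_n\otimes\phi$ itself gains energy, owing to the
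concavity of the square root.

\begin{lemma}\label{le-concave}
In the SR model we have, for all $\p,\q\in\RR^3$ and normalized $\phi\in\sC$,
\[
\frac12\sum_\pm\sps{\phi}{H(\q\pm\p)\phi}
\le\sps{\phi}{H(\q)\phi}+T(|\p|)
-\frac14\,\theta(|\p|)^2\,\|\theta(w(\q))\phi\|^2.
\]
\end{lemma}

\begin{proof}
Let $w:=w(\q)$. The operators $X_\pm:=(w\pm\vsigma\cdot\p)^2+1$ and
$X_0:=w^2+\p^2+1$ all have the form domain $\dom(w)$. By the parallelogram law,
the form of $X_0$ is the mean of the forms of $X_+$ and $X_-$. If $X$ is any of
the three, then the spectral theorem gives
\begin{align*}
\sps{\phi}{X^{1/2}\phi}
&=\frac1\pi\int_0^\infty\sps{\phi}{X(X+t)^{-1}\phi}\,\frac{dt}{t^{1/2}}\,,\\
\sps{\phi}{X(X+t)^{-1}\phi}
&=\min_{\chi\in\dom(w)}\big\{t^{-1}\|X^{1/2}\chi\|^2+\|\phi-\chi\|^2\big\}\,.
\end{align*}
The mean of two minima does not exceed the minimum of the mean. We thus recover
the familiar operator concavity,
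$\frac12\sum_\pm\sps{\phi}{X_\pm^{1/2}\phi}\le\sps{\phi}{X_0^{1/2}\phi}$.
Next, for numbers $a,b\ge0$,
\begin{align*}
\sqrt{1+a}+\sqrt{1+b}-1-\sqrt{1+a+b}
&=\frac14\int_0^a\!\int_0^b\frac{dt\,ds}{(1+s+t)^{3/2}}\\
&\ge\frac14\,\frac{a}{1+a}\,\frac{b}{1+b}\,,
\end{align*}
because $(1+s+t)^{3/2}\le(1+s)^2(1+t)^2$. We use this with $a=w^2$ and $b=\p^2$
to bound $X_0^{1/2}$, and add $\sps{\phi}{\Hf\phi}-1$ to both sides.
\end{proof}

\begin{proof}[Proof of \eqref{goal}: the SR case]
As $f_n$ is real-valued, $|\hat f_n|^2$ is an even function. We integrate the
inequality of Lemma~\ref{le-concave} against it and use \eqref{Q-pos},
\eqref{eta}, and \eqref{motion-SR} to find
\[
0\le Q[f_n\otimes\phi]\le\eta_n-c\,I_n\,,\qquad
I_n:=\int\frac{\p^2}{1+\p^2}\,|\hat f_n(\p)|^2\,d^3\p\,.
\]
On the other hand,
$\|u_1\|_{H^1}^2\,I_n\ge|\sps{u_1}{\partial_1f_n}|^2\ge1/2$, for $n\ge n_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
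\appendix
\section{Minimizing sequences for the electron}

\noindent
In this appendix $\|\cdot\|_{L^r}$ is the norm of $L^r(\RR^3)$. We use the
Sobolev inequalities $\|f\|_{L^6}\le C\|\nabla f\|$ and
$\|f\|_{L^3}\le C\|f\|_{H^{1/2}}$, and Rellich's theorem, by which a sequence in
$H^1(\RR^3)$ with bounded $\|\nabla f_n\|$ or bounded $\|f_n\|_{H^{1/2}}$ has a
subsequence converging in $L^2_\loc$; see
\cite[Theorems~8.3, 8.4, and 8.6]{LL}.

\begin{lemma}\label{le-null}
Hypothesis~\ref{hyp-null} holds with $W_n=V-e(V)$ in the situation of
Theorem~\ref{thm-main}(a), and with $W_n=V_{1-1/n}$ in the situation of
Theorem~\ref{thm-main}(b).
\end{lemma}

\begin{proof}
In both cases $W_n\le W_1$ and $\fh_{W_n}\ge0$. It suffices to find real-valued
$f_n\in C_0^\infty(\RR^3)$ with $\fh_{W_n}[f_n]\to0$ which converge in
$L^2_\loc$ to some non-zero $f\in L^2+L^6$. Indeed, such an $f$ cannot be
invariant under the translations along a line, since the integral of $|f|$ over a
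unit ball tends to zero as its center goes to infinity. So the real
distributions $\partial_1f,\partial_2f,\partial_3f$ are linearly independent, and
there are real test functions $u_j$ with
$\sps{u_j}{\partial_kf}=\delta_{jk}$. In constructing the $f_n$ we shall use that
$\fh_W[u]=\fh_W[\Re u]+\fh_W[\Im u]$, for every potential $W$.

\smallskip\noindent
(a): Let $\psi$ be a ground state of $h(V)$. Multiplying it by $i$ if necessary,
we may assume that $f:=\Re\psi\ne0$. Approximate $\psi$ by test functions in the
form norm, and let $f_n$ be their real parts.

\smallskip\noindent
(b): Since $e(V_{1+1/n})<0$, there is a real test function $f_n$ with
$\fh_{V_{1+1/n}}[f_n]<0$. Necessarily $\int V_-f_n^2>0$, and we normalize this
integral to $1$. Then $0\le\fh_{V_1}[f_n]<1/n$ and $\fh_0[f_n]\le2$. These
properties survive the passage to a subsequence, and they imply
$\fh_{W_n}[f_n]=\fh_{V_1}[f_n]+1/n\to0$.

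Write $f_n=a_n+b_n$, where $b_n:=0$ in the NR case and
$\hat b_n:=1_{|\p|>1}\,\hat f_n$ in the SR case. The bound on the kinetic energy
$\fh_0[f_n]$ shows that $\|\nabla a_n\|$ and $\|b_n\|_{H^{1/2}}$ are bounded,
and hence so are $\|a_n\|_{L^6}$ and $\|b_n\|_{L^3}$. Along a subsequence, $a_n$
and $b_n$ converge in $L^2_\loc$, and by Fatou's lemma the limit $f$ of $f_n$ lies
in $L^6+L^2$.

It remains to see that $f\ne0$. Let $Y_R$ be the product of $V_-$ and the
indicator function of $\{|\x|>R\}\cup\{V_->R\}$. By H\"older's inequality,
\[
\int Y_R\,f_n^2\le2\,\|Y_R\|_{L^{3/2}}\|a_n\|_{L^6}^2
+2\,\|Y_R\|_{L^3}\|b_n\|_{L^3}^2\,,
\]
the last term being absent in the NR case. For a sufficiently large $R$, the
right hand side is at most $1/2$, for all $n$. Then
$R\int_{|\x|\le R}f_n^2\ge\int(V_--Y_R)f_n^2\ge1/2$, and therefore $f\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
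\end{document}
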